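# Radial symmetry for the fractional Laplacian in a ball by a balance of forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkner, López-Mimbela and Wakolbinger state that bounded non-negative solutions of $(-\Delta)^{\alpha/2}u=F(u)$ in a ball, with zero exterior data, are radial for every non-decreasing $F\ge 0$. We give a short proof that tests the equation once, without moving planes, maximum principles or Hopf lemmas. For $\alpha\ge1$ it needs no further hypothesis. For $\alpha<1$ it needs $u\in W^{1,1}_{\rm loc}$, which is less than the regularity the original proof uses. Some such hypothesis is necessary: for small $\alpha$ we construct a non-symmetric solution in dimension one.

## 1. Results

Let $d\ge1$ and $0<\alpha<2$. Let $B_r\subset\mathbb R^d$ be the open ball of radius $r$ about $0$, and put $B=B_1$. Let $G$ be the Green function of $(-\Delta)^{\alpha/2}$ in $B$. Let $F:[0,\infty)\to[0,\infty)$ be non-decreasing, possibly discontinuous. As in [1], a *solution* is a bounded measurable $u\ge0$ that vanishes outside $B$ and satisfies
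$$u(x)=\int_B G(x,y)F(u(y))\,dy\qquad(x\in B).\tag{1}$$
The main theorem of [1], Theorem 4.1 in the arXiv version, states that every solution is radial.

### Previous proofs

The proof in [1] moves planes, using a minimum principle and two Hopf-type lemmas. It needs $u\in C^1(B)$. For this it invokes Lemma 4.1 of [1], which asserts that every solution lies in $C^\infty(B)$.

The simplest later proof I know is the direct method of moving planes of Chen, Li and Li [2]; see also Felmer–Wang [3], Jarohs–Weth [4] and the 2026 survey [5, Theorem 5.1]. It consists of a maximum principle for antisymmetric functions, a starting step and a continuation step. These results do not need $F$ to be monotone. They do need it to be locally Lipschitz, so they do not give the theorem of [1].

Chen, Fang and Yang [6] treat (1) for increasing $F$ and $d\ge3$. They move planes in integral form, using the Hardy–Littlewood–Sobolev inequality and integrability assumptions on $F'(u)$.

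### What is new

**Theorem 1.** *Let $u$ be a solution. If $\alpha<1$, assume that $u\in W^{1,1}_{\rm loc}(B)$. Then $u$ is radial. Unless $u\equiv 0$, it is strictly decreasing in $|x|$ on $B$.*

**Theorem 2.** *Let $d=1$ and let $\alpha>0$ be small enough. There are a bounded non-decreasing $F\ge0$ and a continuous solution $u$ that is not even.*

Thus Theorem 4.1 of [1], read with no regularity assumption at all, is false, and so is Lemma 4.1 there. Theorem 1 proves the statement exactly as printed when $\alpha\ge1$. For every $d$, $\alpha$ and $F$, it covers all solutions with the regularity that the proof in [1] uses. I do not know whether non-symmetric solutions outside $W^{1,1}_{\rm loc}$ exist for the pairs $(d,\alpha)$ with $\alpha<1$ that Theorem 2 does not cover.

Sections 2 and 3 contain the whole proof of Theorem 1. Apart from textbook real analysis, it uses only the classical formula for $G$. Section 4 proves Theorem 2 and is not needed for Theorem 1.

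### The idea

Regard $F(u)$ as a mass with attractive potential $u$. On each line parallel to $e_1$, cut each superlevel set of $u$ at the point of its complement nearest to the centre. The total force $\int\partial_1u$ on the right-hand pieces is zero, by the fundamental theorem of calculus. However:

- their mutual attractions cancel;
- the left-hand pieces pull them to the left;
- the boundary of the ball pushes them strictly to the left, unless they are centred.

So they are centred.

This is an infinitesimal version of continuous Steiner symmetrization, which was applied to symmetry problems by Brock [7] and, for nonlocal energies, in [8, 9, 10]. I owe the idea to those works. No symmetrization flow is constructed here, and none of their results is used.

## 2. The Green function

Put $s=\alpha/2$ and $\rho(x)=(1-|x|^2)_+$. The classical formula [11, 12] is
$$G(x,y)=\kappa_{d,\alpha}\,|x-y|^{\alpha-d}\int_0^{\rho(x)\rho(y)/|x-y|^2}\frac{t^{s-1}}{(1+t)^{d/2}}\,dt .$$
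Absorbing $\kappa_{d,\alpha}>0$ into $F$ and rescaling $t$, we get
$$G(x,y)=\int_0^{\rho(x)\rho(y)}k_t(x-y)\,dt,\qquad k_t(z)=t^{s-1}(t+|z|^2)^{-d/2}.\tag{2}$$

A *density* is a bounded measurable $f\ge0$ that vanishes outside $B$. We write $Gf=\int G(\cdot,y)f(y)\,dy$. Clearly
$$k_t(z)\le t^{s/2-1}|z|^{s-d},\qquad |\nabla k_t(z)|\le d\,k_t(z)/|z|.$$
In particular $G(x,y)\le C|x-y|^{s-d}$, so $Gf$ is continuous on $\mathbb R^d$ and vanishes outside $B$.

To differentiate under the integral we smooth the kernel. Let $\varphi_\varepsilon$, $0<\varepsilon<1$, be a standard radially non-increasing mollifier supported in $B_\varepsilon$. Define $G^\varepsilon$ by (2) with $k_t^\varepsilon=\varphi_\varepsilon*k_t$ in place of $k_t$. We let $\varepsilon=0$ mean no smoothing. Putting the derivative on $k_t$ if $|z|>2\varepsilon$, and on $\varphi_\varepsilon$ otherwise, gives
$$|\nabla k^\varepsilon_t(z)|\le C\,t^{s/2-1}(|z|+\varepsilon)^{s-d-1}.\tag{3}$$

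**Lemma 3.** *Let $f$ be a density. If $\alpha\ge1$, then $Gf\in W^{1,1}_{\rm loc}(B)$. Whenever $Gf\in W^{1,1}_{\rm loc}(B)$, we have $G^\varepsilon f\to Gf$ in that space as $\varepsilon\to0$.*

*Proof.* Put $K=\int_0^1k_t\,dt$ and $H^\varepsilon(x,y)=\int_{\rho(x)\rho(y)}^1k_t^\varepsilon(x-y)\,dt$. Then
$$Gf=K*f-H^0f,\qquad G^\varepsilon f=\varphi_\varepsilon*(K*f)-H^\varepsilon f .$$
The integral defining $H^\varepsilon$ avoids the singularity of $(t+|z|^2)^{-d/2}$, because for $x,y\in B$
$$\rho(x)\rho(y)+|x-y|^2=1-2x\cdot y+|x|^2|y|^2\ge(1-|x|)^2 .$$
Hence $H^0f\in C^1(B)$, and $H^\varepsilon f\to H^0f$ in $C^1_{\rm loc}(B)$. This proves the second claim.

For the first claim, note that $\int_0^\infty\nabla k_t(z)\,dt$ is a constant multiple of $z|z|^{\alpha-d-2}$ and differs from $\nabla K$ by a smooth function. For $\alpha>1$ this kernel is locally integrable. For $\alpha=1$ it is the kernel of the Riesz transforms, which are bounded on $L^2$. In both cases $K*f\in W^{1,1}_{\rm loc}$. ∎

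Write $x=(x_1,x')$. Call a non-negative function *centred* if, for each $x'$, it is a non-increasing function of $|x_1|$. On each line such a function is a superposition of indicators of symmetric intervals. The convolution of two such indicators is a symmetric trapezoid, so convolutions of centred functions are centred. In particular, $k_t^\varepsilon$ is radially non-increasing.

A density *leans right* if it is a.e. the sum of a centred density and a density supported in $\{x_1\ge0\}$. *Leaning left* is defined in the same way with $\{x_1\le 0\}$.

**Lemma 4.** *If $h$ leans left, $\varepsilon\ge0$ and $|a|\le b$, then*
$$G^\varepsilon h(b,x')\le G^\varepsilon h(a,x').$$
*The inequality is strict if $\int h>0$ and $\rho(b,x')<\rho(a,x')$.*

*Proof.* By (2), $G^\varepsilon h(x)=U(x,\rho(x))$, where
$$U(\cdot,p)=\int_0^1k_t^\varepsilon*\big(h\,1_{\{p\rho>t\}}\big)\,dt,\qquad 0\le p\le1 .$$
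The set $\{p\rho>t\}$ is a ball about $0$ or is empty, so $h1_{\{p\rho>t\}}$ leans left. Its centred part contributes a centred function to $U$. Its other part lives on points that are at least as close to $(a,x')$ as to $(b,x')$. Thus $U((b,x'),p)\le U((a,x'),p)$.

Finally, $\rho(b,x')\le\rho(a,x')$, and $U$ increases with $p$, strictly if $\int h>0$. ∎

## 3. Proof of Theorem 1

Let $f=F(u)1_B$. Then $u=Gf$ is continuous, and it lies in $W^{1,1}_{\rm loc}(B)$ by hypothesis or by Lemma 3. Fix $r,\varepsilon\in(0,1)$. The constants $C$ below do not depend on $r$ or $\varepsilon$.

**The cut.** For $0<\tau<\sup f$, let $L=\inf\{t\ge0:F(t)>\tau\}$. Fix $x'$ and regard $u$ and $f$ as functions of $x_1$. Since $F$ is monotone, the set $E=\{f>\tau\}\subset\mathbb R$ satisfies
$$\{u>L\}\subset E\subset\{u\ge L\}.$$
Let $c=c(\tau,x')$ be the point of the closed set $\{u\le L\}$ nearest to $0$, taking the positive one in case of a tie. It is measurable in $(\tau,x')$, since $|c|$ is lower semicontinuous in $(L,x')$, and $c\ge0$ exactly when $u(|c|,x')\le L$. Define
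$$g(x)=\int_0^{f(x)}1_{\{x_1>c(\tau,x')\}}\,d\tau,\qquad h=f-g .$$

We have $(-|c|,|c|)\subset E$. So $E\cap(c,\infty)$ is the disjoint union of a symmetric interval, possibly empty, and a subset of $[0,\infty)$. The mirror statement holds for $E\cap(-\infty,c)$. Integrating in $\tau$ shows that $g$ leans right and $h$ leans left. Write $g=g_0+g_+$, where $g_0$ is centred and $g_+\ge0$ is supported in $\{x_1\ge0\}$.

**Step 1: the total force on $g$ vanishes.** For a.e. $x'$, $u$ is absolutely continuous on the corresponding chord of $\overline{B_r}$. Since $u(c)\le L$, so is
$$\psi=(u-L)_+\,1_{(c,\infty)} .$$
We have $0\le\psi\le u$. Also $\psi'=1_{E\cap(c,\infty)}\,\partial_1u$ a.e., because $\partial_1u=0$ a.e. on $\{u=L\}$. Integrating along the chord, and then in $\tau$ and $x'$, gives
$$\Big|\int_{B_r}g\,\partial_1u\Big|\le C\max_{\partial B_r}u .\tag{4}$$

**Step 2: $h$ pulls $g$ to the left.** Let $v=G^\varepsilon h\in C^1(B)$. By Lemma 4, $\partial_1v\le0$ where $x_1>0$, and $\int_{-b}^b\partial_1v\,dx_1\le0$ on every symmetric segment in $B$. The first fact handles $g_+$ and the second handles $g_0$, so
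$$\int_{B_r}g\,\partial_1G^\varepsilon h\le0 .\tag{5}$$

**Step 3: the force of $g$ on itself.** Differentiating (2) gives, for $x\in B$,
$$\partial_1G^\varepsilon g(x)=\int_BA(x,y)g(y)\,dy-2x_1V(x),$$
where
$$A(x,y)=\int_0^{\rho(x)\rho(y)}\partial_1k_t^\varepsilon(x-y)\,dt,\qquad V(x)=\int_B\rho(y)\,k^\varepsilon_{\rho(x)\rho(y)}(x-y)\,g(y)\,dy .$$

The kernel $A$ is bounded and antisymmetric, so the integral of $g(x)A(x,y)g(y)$ over $B_r\times B_r$ is zero. By (3), the integral over $B_r\times(B\setminus B_r)$ is at most
$$C\int_{B\setminus B_r}\int_{B_r}|x-y|^{s-d-1}\,dx\,dy\le C\int_{B\setminus B_r}(|y|-r)^{s-1}\,dy\le C(1-r)^s .$$

For $x_1>0$ we have $V(x_1,x')\ge V(-x_1,x')$. Indeed, $g_0$ contributes equally to both sides, and each point in the support of $g_+$ is at least as close to $(x_1,x')$ as to $(-x_1,x')$. Hence $\int_{B_r}x_1g_0V\ge0$.

Moreover $V\ge10^{-d/2}\int\rho g_+$, because $k_t^\varepsilon(z)\ge10^{-d/2}$ for $t\le1$ and $|z|\le2$. Therefore
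$$\int_{B_r}g\,\partial_1G^\varepsilon g\le C(1-r)^s-10^{-d/2}\int_B\rho g_+\int_{B_r}x_1g_+ .\tag{6}$$

**Conclusion.** Add (5) and (6), let $\varepsilon\to0$ using Lemma 3, and compare with (4). This gives
$$\int_B\rho g_+\int_{B_r}x_1g_+\le C(1-r)^s+C\max_{\partial B_r}u .$$
The right side tends to $0$ as $r\to1$. So $g_+=0$ a.e., and $f=g_0+h$ leans left. This holds for every choice of the direction $e_1$.

Now let $x\ne y$ with $|y|\le|x|$, and choose $e_1=(x-y)/|x-y|$. Then $x=(b,x')$ and $y=(a,x')$ with $|a|\le b$. Lemma 4 with $\varepsilon=0$ gives $u(x)\le u(y)$. The inequality is strict if $u\not\equiv0$, $y\in B$ and $|y|<|x|$. ∎

**Remark.** For $\alpha<1$, the Sobolev hypothesis is automatic if $F$ is locally $\gamma$-Hölder on $(0,\infty)$ with $\gamma>1-\alpha$, and in particular if $F$ is locally Lipschitz. Indeed, a non-zero solution is positive in $B$, and $K$ is a Riesz kernel plus a smooth function. The standard Hölder estimates for Riesz potentials, applied to $u=K*f-H^0f$, raise any local Hölder exponent $\beta\in[0,1)$ of $u$ to every exponent below $\gamma\beta+\alpha$, until $u\in C^1(B)$. This takes finitely many steps.

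## 4. Proof of Theorem 2

Step 1 above can fail if $u$ has infinite variation. We construct a tree of nested intervals in which the force on each interval is balanced by its children. The net force is then passed down the tree for ever.

Let $d=1$, $\ell=\sqrt\alpha$ and $\delta=1/100$. Throughout, $\alpha$ is small and all implied constants are absolute. Apart from $G$, $k_t$, $\rho$ and $s$, the notation of this section is new.

We have $\int_0^\infty k_t(z)\,dt=\beta|z|^{\alpha-1}$, where $\beta=\int_0^\infty t^{s-1}(1+t)^{-1/2}dt\ge1/\alpha$. By (2),
$$\beta^{-1}G(x,y)=|x-y|^{\alpha-1}-R(x,y),\qquad R(x,y)=\beta^{-1}\int_{\rho(x)\rho(y)}^\infty k_t(x-y)\,dt\ge0 .$$
On $[0,\frac12]^2$, both $R$ and $\partial_xR$ are $O(\alpha)$.

### 4.1 The intervals

Take the rooted tree in which every vertex has four children. Let $o$ be the root and $|i|$ the generation of a vertex $i$. Label the four children $j$ of each vertex by $b_j=-3,-2,2,3$. The unknowns are
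$$\sigma_i\in[-\tfrac32,\tfrac32]\quad\text{for all } i,\qquad \tau_j\in[-\delta,\delta]\quad\text{for } j\ne o .$$

Put $w_o=1$. For a child $j$ of $i$, define $w_j$ and $z_j\in(-1,1)$ by
$$w_j=b_j+\sigma_i,\qquad 1-z_j^2=\frac{\delta e^{\tau_j}}{\sqrt{|w_iw_j|}},\qquad \operatorname{sgn}z_j=\operatorname{sgn}w_j .\tag{7}$$
Define intervals $I_i=(c_i-r_i,c_i+r_i)$ by
$$r_i=\tfrac18\ell^{|i|}\sqrt{|w_i|},\qquad c_o=\tfrac14,\qquad c_j=c_i+r_iz_j .$$

All $|w_i|$ lie in $[\frac12,\frac92]$, so $0.002\le1-z_j^2\le0.021$. For two siblings of the same sign, the values of $1-z_j^2$ differ by a factor of at least $\sqrt{9/7}\,e^{-2\delta}>1.1$. Hence the four points $z_j$ and the points $\pm1$ are separated from one another by an absolute constant $\eta>0$.

The ratios $\lambda_j=r_j/r_i$ lie in $[\ell/3,3\ell]$, and we take $\alpha$ so small that $\lambda_j\le\eta/8$. Then the children of $I_i$ are disjoint subintervals of $I_i$. Set
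$$D_k=\bigcup_{|i|=k}I_i,\qquad f=\sum_{k\ge0}(1-\alpha)^k1_{D_k},\qquad u=\beta^{-1}Gf .$$
Then $f\le1/\alpha$, $\int f=O(1)$, and $u$ is continuous.

We will choose the unknowns so that
$$D_k=\{u>t_k\}\quad\text{for some numbers }0<t_0<t_1<\cdots .\tag{8}$$
This proves the theorem. Indeed, $u$ then solves (1) with $F=\beta^{-1}\sum_k(1-\alpha)^k1_{(t_k,\infty)}$, and the set $\{u>t_0\}=(\frac18,\frac38)$ is not symmetric.

### 4.2 The potential near one interval

Let $P(z)=\int_{-1}^1|z-\zeta|^{\alpha-1}d\zeta$. This function is even, and it equals $\big((1+z)^\alpha+(1-z)^\alpha\big)/\alpha$ on $[-1,1]$. So for $|z|\le1-\eta/2$,
$$P(z)=\frac2\alpha+\log(1-z^2)+O(\alpha),\qquad P'(z)=-\frac{2z}{1-z^2}+O(\alpha).\tag{9}$$

Put $q=(1-\alpha)\ell^\alpha=1+O(\ell)$ and $m_k=8^{-\alpha}q^k$. For $|z|\le2$ write
$$u_i(z):=\frac{u(c_i+r_iz)}{m_{|i|}}=|w_i|^sP(z)+\sum_{j\text{ child of }i}V_j(z)+W_i(z).$$
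The first term is the contribution of $I_i$ through the kernel $|x-y|^{\alpha-1}$. The term $V_j$ is the contribution of $I_j$ and all its descendants through the same kernel. The term $W_i$ is the remainder.

Thus $V_j(z)=\int|z-\zeta|^{\alpha-1}d\mu_j(\zeta)$ for a positive measure $\mu_j$ on $[z_j-\lambda_j,z_j+\lambda_j]$. The intervals $n$ generations below $I_i$ have radius at most $3\ell^nr_i$, so $\mu_j$ has mass $2\lambda_j+O(\ell^2)$. In particular,
$$V_j(z),\ V_j'(z)=O(\ell)\qquad\text{if }|z-z_j|\ge\eta/2 .\tag{10}$$

Put $\phi_o=0$ and $\phi_j=\lambda_jz_j/(1-z_j^2)$. We claim that, for every $i$,
$$W_i'=-2\phi_i+O(\ell^2)=O(\ell)\qquad\text{on }[-2,2].\tag{11}$$
For the root this follows from $\partial_xR=O(\alpha)$. For a child $j$ of $i$, the definitions give
$$qW_j(z)=\Big(|w_i|^sP+\sum_{j'\text{ sibling of }j}V_{j'}+W_i\Big)(z_j+\lambda_jz).\tag{12}$$
By (9) and (10),
$$qW_j'(z)=-2\phi_j+O(\ell^2)+\lambda_jW_i'(z_j+\lambda_jz).$$
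So $|W_i'|\le1$ implies $|W_j'|\le C\ell\le1$, with $C$ absolute. By induction, $|W_i'|\le C\ell$ for all $i$. Inserting this bound in the last display proves (11).

### 4.3 Matching the endpoint values

*The two ends of one interval.* By (9),
$$V_j(1)-V_j(-1)=-\int P'\,d\mu_j=4\phi_j+O(\ell^2).$$
By (7), $\phi_j=(\ell/\delta)\theta_jw_j$, where $\theta_j=|z_j|e^{-\tau_j}$ satisfies $|\theta_j-1|\le0.03$. Put $\theta_o=0$. Using (11), we obtain
$$X_i:=\frac{\delta}{16\ell}\big(u_i(1)-u_i(-1)\big)=\frac14\Big(\sum_{j\text{ child of }i}\theta_jw_j-\theta_iw_i\Big)+O(\ell).$$
The children of $i$ satisfy $\sum_jw_j=4\sigma_i$ and $\sum_j|w_j|=10$. Hence
$$|X_i-\sigma_i|\le\tfrac14(0.3+1.03\cdot4.5)+O(\ell)\le\tfrac32 .\tag{13}$$

*A child and its parent.* Let $j$ be a child of $i$. By (9)–(12),
$$qu_j(1)-u_i(1)=q|w_j|^sP(1)+|w_i|^s\big(P(z_j)-P(1)\big)+O(\ell).$$
Use $P(1)=2^\alpha/\alpha$, the expansion $|w|^s=1+\frac\alpha2\log|w|+O(\alpha^2)$, and (9). The right side becomes
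$$\frac2\alpha+(q-1)P(1)+\log\Big((1-z_j^2)\sqrt{|w_iw_j|}\Big)+O(\ell).$$
By (7) this equals $T+\tau_j+O(\ell)$, where
$$T=\frac2\alpha+(q-1)P(1)+\log\delta=\frac{2+O(\ell)}\alpha$$
depends only on $\alpha$. So $Y_j:=qu_j(1)-u_i(1)-T$ satisfies
$$|Y_j-\tau_j|\le\delta .\tag{14}$$

*The fixed point.* By (13) and (14), the map $(\sigma,\tau)\mapsto(\sigma-X,\tau-Y)$ sends the product of the parameter intervals into itself. It is continuous in the product topology. Indeed, if the unknowns converge coordinatewise, then every endpoint converges, $f$ converges boundedly a.e., and hence $u$ converges uniformly.

The Schauder–Tychonoff theorem gives a fixed point, at which all $X_i$ and $Y_j$ vanish. For this choice, $u$ takes a single value $t_k$ at all endpoints of generation $k$. Moreover,
$$t_0=\frac1\alpha+O(1),\qquad t_{k+1}=t_k+m_kT>t_k .$$

### 4.4 Proof of (8)

The function $P$ is concave on $[0,1]$ and convex on $[1,2]$. Both $P(0)-P(1)$ and $P(1)-P(2)$ equal $1/\alpha+O(1)$. Hence
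$$\frac{P(z)-P(1)}{1-z}\ge\frac1{2\alpha}\qquad(0\le z\le2,\ z\ne1).$$

By (10) and (11), the other terms of $u_i$ have derivative $O(\ell)$ on $[1-\eta/2,2]$. On $[0,1-\eta/2]$ they are at least their value at $1$ minus $O(\ell)$, since $V_j\ge0$. So $u_i(z)-u_i(1)$ has the sign of $1-z$ on $[0,2]$. The same argument applies at the left endpoint. Thus, for $|i|=k$,
$$u(x)>t_k\ \text{ on }I_i,\qquad u(x)\le t_k\ \text{ if }r_i\le|x-c_i|\le2r_i .\tag{15}$$

It remains to show that $u\le t_k$ everywhere outside $D_k$. We use induction on $k$.

For $k=0$, by (15) we need only consider $x\notin[0,\frac12]$. There $u(x)\le8\int f=O(1)<t_0$.

Now let $x\notin D_{k+1}$. If $x\notin D_k$, then $u(x)\le t_k<t_{k+1}$ by induction. Otherwise $x=c_i+r_iz$ with $|i|=k$ and $|z|<1$. By (15) applied to the children $j$ of $i$, we may assume that $|z-z_j|>2\lambda_j$ for each of them. Then $V_j(z)\le3\lambda_j\cdot\lambda_j^{\alpha-1}\le3$, and so
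$$u_i(z)-u_i(1)\le|w_i|^s\big(P(0)-P(1)\big)+O(1)=\frac1\alpha+O(1)<T .$$
That is, $u(x)<t_k+m_kT=t_{k+1}$. This proves (8) and Theorem 2. ∎
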